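\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ImH}{\operatorname{Im}\mathbb{H}}
\newcommand{\bq}{/\!\!/}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}

\begin{document}

\begin{center}
\textbf{A short proof of the classification and quasi-positive curvature\\ of biquotients $Sp(3)\bq Sp(1)^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

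\begin{abstract}
We give a short proof of a theorem of DeVito, DeYeso, Ruddy, and Wesner, and correct its count: the number of inhomogeneous biquotients $Sp(3)\bq Sp(1)^2$ is $14$, not $15$. They are pairwise non-diffeomorphic, and one limiting argument gives quasi-positive curvature on $9$ of them.
\end{abstract}

\section{Introduction}

Closed manifolds of positive sectional curvature are hard to construct, and this has prompted the study of weaker conditions. One of these is quasi-positive curvature: the sectional curvature is non-negative everywhere, and positive on every plane at some point. Examples go back to Gromoll and Meyer \cite{GM}, and many more are due to Wilking \cite{Wi}, Tapp \cite{Ta}, and Kerr and Tapp \cite{KT}.

The main source of examples is the biquotient construction. A homomorphism $f=(f_1,f_2):U\to G\times G$ of compact Lie groups lets $U$ act on $G$ by $u\ast g=f_1(u)\,g\,f_2(u)^{-1}$. The action is effectively free if every element with a fixed point acts trivially, and its orbit space is then a manifold $G\bq U$. The action is called homogeneous if $f_1$ or $f_2$ is trivial.

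DeVito, DeYeso, Ruddy, and Wesner \cite[Theorem 1.1]{DDRW} state that $Sp(1)^2$ has exactly $15$ inhomogeneous effectively free actions on $Sp(3)$, that the quotients are pairwise non-diffeomorphic, and that at least $8$ of them carry quasi-positive curvature. DeVito and Martin \cite{DM} later obtained quasi-positive curvature on a ninth.

The number $15$ is incorrect, because the action called $N_{11}$ in \cite{DDRW} is not effectively free. On the maximal torus it is given by the pair $\diag(w,w^3,1)$, $\diag(zw^2,z\overline w^2,z)$. For $\zeta=e^{2\pi i/5}$ and $(z,w)=(\zeta^2,\zeta)$ these matrices are
$$\diag(\zeta,\zeta^3,1)\quad\text{and}\quad\diag(\zeta^{-1},1,\zeta^{-3}).$$
They are conjugate in $Sp(3)$ and not central, so $(\zeta^2,\zeta)$ has a fixed point without acting trivially. With this one correction we prove the whole theorem, including the ninth example.

\begin{theorem}\label{main}
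Up to equivalence, $Sp(1)^2$ has exactly $14$ inhomogeneous effectively free biquotient actions on $Sp(3)$. No two of the quotients are diffeomorphic, and at least $9$ of them admit quasi-positive curvature.
\end{theorem}

The nine are $N_1,\dots,N_9$ in Table \ref{table:list}, where the names of \cite{DDRW} are kept. As in that paper, one metric on $Sp(3)$ serves for all of them.

The largest simplification concerns curvature. In \cite{DDRW} the zero curvature conditions are written as quaternionic equations and solved separately for three families, and the system for $N_9$ takes up the whole of \cite{DM}. We use a metric of the same kind, but do not solve these equations. If flat planes persisted along a curve leading to the identity, then in the limit two non-zero vectors would be both parallel and orthogonal. The idea of differentiating the zero curvature conditions along such a curve is due to Tapp, and Proposition \ref{criterion} is a two-sided version of his criterion for homogeneous bundles \cite[Theorem 2.2(3)]{Ta}. The homogeneous spaces $M_1,M_2,M_3$ of Table \ref{table:list} were treated by his method in \cite{Ta,KT}. Unlike the calculations of \cite{DDRW,DM}, the argument does not say how far along the curve positivity lasts.

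For the classification we borrow from \cite{DDRW} the idea of restricting an action to the two factors and the diagonal of $Sp(1)^2$. In place of sifting $484$ pairs of homomorphisms, we read the candidates off a graph with seven vertices, so that every case can be written out. The quotients are told apart by the invariants used in \cite{DDRW}, taken in the opposite order: the first Pontryagin class leaves only three ties.

Section 2 collects the background. The three assertions of Theorem \ref{main} are proved in Section 3 (the list of actions), Section 4 (curvature), and Section 5 (diffeomorphism types). No result of \cite{DDRW} or \cite{DM} is assumed.

\section{Preliminaries}

From now on $G=Sp(3)$ and $U=Sp(1)^2$. We write $(p,q)$ for an element of $U$, and $(z,w)$ for an element of its maximal torus $T=S^1\times S^1$. As in \cite{DDRW}, we count only those $f$ with finite kernel, the others being actions of a single $Sp(1)$. Two actions are equivalent if they are related by conjugating $f$ in $G\times G$, exchanging $f_1$ and $f_2$, or exchanging $p$ and $q$. Equivalent actions have diffeomorphic quotients.

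An element $u$ has a fixed point exactly when $f_1(u)$ and $f_2(u)$ are conjugate, written $f_1(u)\sim f_2(u)$. It acts trivially exactly when $f_1(u)=f_2(u)=\pm I$. Effective freeness may therefore be tested on $T$. We abbreviate a block diagonal matrix by the list of its blocks. Two complex diagonal matrices are conjugate in $G$ exactly when their entries agree up to order and inversion. In particular, conjugate ones have the same number of entries equal to $1$.

\subsection{Representation theory}

Let $\phi_m$ be the irreducible representation of $Sp(1)$ of complex dimension $m+1$. It is quaternionic for odd $m$ and real for even $m$. We write $p'=\phi_2(p)\in SO(3)\subseteq G$. Call a homomorphism $U\to G$ \emph{mixed} if it is non-trivial on both factors.

\begin{lemma}\label{reps}
Up to conjugacy, the non-trivial homomorphisms $Sp(1)\to G$ are the following seven, given on the maximal torus:
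\begin{gather*}
A=(z,1,1),\qquad B=(z,z,1),\qquad C=(z,z,z),\qquad D=(z^2,z^2,1),\\
E=(1,z,z^3),\qquad F=(z,z,z^3),\qquad P=(z,z^3,z^5).
\end{gather*}
Up to conjugacy and the exchange of $p$ and $q$, the mixed homomorphisms and their restrictions are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Homomorphism & First factor & Second factor & Diagonal\\
\hline
$(p,1,q)$ & $A$ & $A$ & $B$\\
$(p,p,q)$ & $B$ & $A$ & $C$\\
$(p,\phi_3(q))$ & $A$ & $E$ & $F$\\
$p\,q'$ & $C$ & $D$ & $F$\\
\hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Conjugacy classes of homomorphisms into $G$ correspond to isomorphism classes of quaternionic representations of dimension $3$. The irreducible quaternionic representations of $U$ are $\phi_m\otimes\phi_n$ for $m+n$ odd and its double for $m+n$ even; see \cite{BtD}. Up to exchanging $p$ and $q$, those of quaternionic dimension at most $3$ are $1$ and $p$ in dimension $1$, then $\phi_3(p)$ in dimension $2$, and $p'$, $\phi_5(p)$, $p\,q'$ in dimension $3$. Taking sums gives both lists.
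\end{proof}

For $\phi_3:\mathfrak{sp}(1)\to\mathfrak{sp}(2)$ we use the same matrices as \cite{DDRW}:
\begin{equation}\label{phi3}
i\mapsto i\begin{bmatrix}3&0\\0&-1\end{bmatrix},\qquad
j\mapsto j\begin{bmatrix}0&\sqrt3\\ \sqrt3&-2\end{bmatrix},\qquad
k\mapsto k\begin{bmatrix}0&\sqrt3\\ \sqrt3&2\end{bmatrix}.
\end{equation}
The anticommutator of any two of the three real matrices is twice the third, so this is a Lie algebra homomorphism. Its weights $\pm3,\pm1$ identify it as $\phi_3$.

\subsection{The geometry of biquotients}\label{geo}

Give $G$ the bi-invariant metric $\langle X,Y\rangle=-\operatorname{Re}\operatorname{Tr}(XY)$. Let $K=Sp(1)\times Sp(2)\subseteq G$, and let $\fg=\fk\oplus\fp$ be the orthogonal splitting, so that $[\fk,\fp]\subseteq\fp$ and $[\fp,\fp]\subseteq\fk$. Inside $\mathfrak{sp}(2)$ put
$$\fh_1=\{(0,s):s\in\ImH\},\qquad \fh_3=\phi_3(\mathfrak{sp}(1)).$$
The normal homogeneous metrics on $\mathbb HP^2=G/K$, on $S^7=Sp(2)/Sp(1)$, and on the Berger space $Sp(2)/\phi_3(Sp(1))$ have positive curvature. We need this classical fact in its algebraic form.

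\begin{theorem}[Berger \cite{Ber}]\label{berger}
Two commuting vectors in $\fp$ are linearly dependent over $\mathbb R$. The same holds in the orthogonal complement of $\fh_1$, and in that of $\fh_3$, in $\mathfrak{sp}(2)$.
\end{theorem}

Give $K\times G\times K$ the product bi-invariant metric. The multiplication map $K\times G\times K\to G$ is the quotient by a free isometric action of $K\times K$, so it induces a new metric on $G$, invariant under left and right translation by $K$. This is a two-sided Cheeger deformation \cite{Ch}. Up to scale, it is one of the metrics built in \cite{DDRW} by Wilking's doubling trick \cite{Wi}.

If $f(U)\subseteq K\times K$ acts freely, we obtain a metric on $G\bq U$ and a Riemannian submersion $K\times G\times K\to G\bq U$. By O'Neill's formula \cite{On} this metric is non-negatively curved. The next lemma contains the part of the zero curvature conditions of Eschenburg \cite{Es1} and Wilking \cite{Wi} that we need. Here $\fu\subseteq\fk\oplus\fk$ is the Lie algebra of $f(U)$.

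\begin{lemma}\label{flat}
If $G\bq U$ has a plane of zero curvature at $[g]$, then there is a $2$-plane $\sigma\subseteq\fg$ such that, for all $X,Y\in\sigma$,
\begin{enumerate}
\item $\langle X,u_1-\Ad_gu_2\rangle=0$ for all $(u_1,u_2)\in\fu$;
\item $[X,Y]=0$;
\item $X_\fp$ and $Y_\fp$ are dependent, and so are $(\Ad_{g^{-1}}X)_\fp$ and $(\Ad_{g^{-1}}Y)_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift the plane horizontally to the point $(I,g,I)$. The vectors $(Z,-Zg,0)$ and $(0,-gZ,Z)$ with $Z\in\fk$ are vertical there, as are the vectors $(u_1,0,-u_2)$. Hence each horizontal vector has the form
$$\big(X_\fk,\ Xg,\ (\Ad_{g^{-1}}X)_\fk\big)$$
with $X\in\fg$ satisfying condition 1. Let $\sigma$ consist of the $X$ that occur in the lifted plane. By O'Neill's formula the lifted plane is flat, and since the metric upstairs is bi-invariant this means
$$[X,Y]=[X_\fk,Y_\fk]=[(\Ad_{g^{-1}}X)_\fk,(\Ad_{g^{-1}}Y)_\fk]=0.$$
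Thus $[X_\fp,Y_\fp]=[X,Y]_\fk-[X_\fk,Y_\fk]=0$, and likewise for $\Ad_{g^{-1}}X$ and $\Ad_{g^{-1}}Y$. Theorem \ref{berger} gives condition 3.
\end{proof}

\subsection{The topology of biquotients}

Cohomology has integer coefficients. Let $\xi,\eta\in H^2(BT)$ correspond to the characters $z,w$, and put $a=\xi^2$, $b=\eta^2$. If $f_j$ has weights $\pm\lambda_1,\pm\lambda_2,\pm\lambda_3$, let $e_k(f_j)\in\Z[a,b]$ be the $k$th elementary symmetric function of $\lambda_1^2,\lambda_2^2,\lambda_3^2$. Set
$$\delta_k=e_k(f_1)-e_k(f_2).$$

In our examples $\overline U=f(U)$ acts freely and is either $U$ or its quotient $Sp(1)\times SO(3)$. In the first case, pulling back to $BT$ identifies $H^\ast(B\overline U)$ with $\Z[a,b]$. In the second, it identifies $H^4(B\overline U)$ with the free abelian group on $a$ and $4b$, the latter being the universal Pontryagin class of $SO(3)$. We use two standard facts about biquotients, specialized to $G=Sp(3)$.

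\begin{theorem}[Eschenburg \cite{Es2}, Singhof \cite{Si}]\label{ES}
In the spectral sequence of the fibration $G\to G\bq U\to B\overline U$, the generators of $H^\ast(G)=\Lambda(x_3,x_7,x_{11})$ transgress to $\delta_1,\delta_2,\delta_3$. If $H^4(G\bq U)$ is torsion free, then $p_1(G\bq U)$ is the image of $8e_1(f_1)-4(a+b)$.
\end{theorem}

The two terms in the last formula are the sums of the squares of the positive roots $2\lambda_i$, $\lambda_i\pm\lambda_j$ of $G$ and $2\xi,2\eta$ of $U$. Our invariants can now be found by substituting numbers for $a$ and $b$.

\begin{corollary}\label{evaluate}
Suppose $\delta_1$ is primitive in $H^4(B\overline U)\cong\Z^2$. Choose a solution $(a_0,b_0)$ of $\delta_1=0$ at which the generators ($a,b$ or $a,4b$) take coprime integer values. Then evaluation at $(a_0,b_0)$ induces an isomorphism $H^4(G\bq U)\cong\Z$. If $\overline U=U$, then also $H^8(G\bq U)\cong\Z/\delta_2(a_0,b_0)$.
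\end{corollary}

\begin{proof}
As $B\overline U$ is simply connected, only the base contributes in total degree $4$. So $H^4(G\bq U)=H^4(B\overline U)/\langle\delta_1\rangle$, which gives the first claim. If $\overline U=U$, only the base contributes in total degree $8$ as well, so $H^8(G\bq U)$ is the degree $8$ part of $\Z[a,b]/(\delta_1,\delta_2)$. The substitution $(a,b)\mapsto(a_0v,b_0v)$ identifies $\Z[a,b]/(\delta_1)$ with $\Z[v]$ and sends $\delta_2$ to $\delta_2(a_0,b_0)v^2$.
\end{proof}

\section{Classification of the effectively free actions}

\begin{theorem}\label{class}
A biquotient action of $U$ on $G$ is effectively free if and only if it is equivalent to one of the $4$ homogeneous and $14$ inhomogeneous actions in Table \ref{table:list}. In each case $f(U)$ acts freely.
\end{theorem}

\begin{table}[H]
\caption{The effectively free actions. The last two columns are given up to conjugacy, and the name $N_{11}$ is not used.}\label{table:list}
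\begin{center}
\begin{tabular}{|c|c|c||c|c|}
\hline
Name & $f_1(p,q)$ & $f_2(p,q)$ & $f_1(z,w)$ & $f_2(z,w)$\\
\hline
$M_1$ & $(p,p,q)$ & $I$ & $(z,z,w)$ & $I$\\
$M_2$ & $(p,1,q)$ & $I$ & $(z,1,w)$ & $I$\\
$M_3$ & $(p,\phi_3(q))$ & $I$ & $(z,w,w^3)$ & $I$\\
$M_4$ & $p\,q'$ & $I$ & $(zw^2,z\overline w^2,z)$ & $I$\\
\hline
$N_1$ & $(p,p,1)$ & $(1,1,q)$ & $(z,z,1)$ & $(1,1,w)$\\
$N_2$ & $(p,p,p)$ & $(1,1,q)$ & $(z,z,z)$ & $(1,1,w)$\\
$N_3$ & $(p,p,p)$ & $(q,q,1)$ & $(z,z,z)$ & $(w,w,1)$\\
$N_4$ & $(p,p,p)$ & $(1,p,q)$ & $(z,z,z)$ & $(1,z,w)$\\
$N_5$ & $(p,p,q)$ & $(1,p,1)$ & $(z,z,w)$ & $(1,z,1)$\\
$N_6$ & $(p,p,q)$ & $(q,q,1)$ & $(z,z,w)$ & $(w,w,1)$\\
$N_7$ & $(p,p,p)$ & $(1,\phi_3(q))$ & $(z,z,z)$ & $(1,w,w^3)$\\
$N_8$ & $(p,1,1)$ & $(q,\phi_3(q))$ & $(z,1,1)$ & $(w,w,w^3)$\\
$N_9$ & $(1,\phi_3(p))$ & $(q,\phi_3(q))$ & $(1,z,z^3)$ & $(w,w,w^3)$\\
$N_{10}$ & $\phi_5(p)$ & $(q,1,1)$ & $(z,z^3,z^5)$ & $(w,1,1)$\\
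$N_{12}$ & $p\,q'$ & $(q,1,1)$ & $(zw^2,z\overline w^2,z)$ & $(w,1,1)$\\
$N_{13}$ & $(p,p,q)$ & $q'$ & $(z,z,w)$ & $(w^2,w^2,1)$\\
\hline
$O_1$ & $(p,p,p)$ & $q'$ & $(z,z,z)$ & $(w^2,w^2,1)$\\
$O_2$ & $(p,1,1)$ & $q'$ & $(z,1,1)$ & $(w^2,w^2,1)$\\
\hline
\end{tabular}
\end{center}
\end{table}

The homomorphism $f$ is injective except for $M_4$, $O_1$, and $O_2$, where $f(U)\cong Sp(1)\times SO(3)$. That the entries are pairwise inequivalent will follow from Theorem \ref{distinct}. We start with a necessary condition on actions of one copy of $Sp(1)$.

\begin{lemma}\label{graph}
If $R,S:Sp(1)\to G$ are non-trivial and $(R,S)$ defines an effectively free action, then $R$ and $S$ are adjacent in the graph with edges
$$AB,\quad AC,\quad AD,\quad AF,\quad AP,\quad BC,\quad CD,\quad CE,\quad EF,\quad DE.$$
\end{lemma}

\begin{proof}
Clearly $R$ and $S$ are not conjugate. With $\omega=e^{2\pi i/3}$ and $\zeta=e^{2\pi i/5}$, the eleven missing pairs are excluded by the following conjugacies between non-central elements:
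\begin{gather*}
B(-1)\sim E(-1),\qquad A(\omega)\sim E(\omega),\qquad B(\omega)\sim D(\omega)\sim F(\omega)\sim P(\omega),\\
C(i)\sim F(i)\sim P(i),\qquad E(\zeta)\sim P(\zeta).\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $f$ define an effectively free action. If one $f_j$ is trivial, the other is mixed, and we get $M_1,\dots,M_4$. Assume neither is trivial. The restrictions of the action to the two factors and to the diagonal are effectively free, so they are subject to Lemma \ref{graph}.

\emph{Both $f_j$ are mixed.} Their diagonal restrictions lie in $\{B,C,F\}$ and are adjacent, so they are $B$ and $C$. Up to equivalence, $f_1=(p,1,q)$ and $f_2=(p,p,q)$. Both restrict to $A$ on the second factor, which is impossible.

\emph{Neither is mixed.} As the kernel is finite, we may write $f=(R(p),S(q))$, and the diagonal shows that $RS$ is an edge. The edge $DE$ is excluded by $D(i)\sim E(-1)$. The other nine give, in the order listed, $N_1$, $N_2$, $O_2$, $N_8$, $N_{10}$, $N_3$, $O_1$, $N_7$, $N_9$.

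\emph{Exactly one is mixed.} We may take $f_1$ from the table in Lemma \ref{reps}, and $f_2=S(p)$ or $S(q)$. Then $S$ is adjacent both to the restriction of $f_1$ to the corresponding factor and to its diagonal restriction. The common neighbors are these:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$f_1$ & $f_2=S(p)$ & $f_2=S(q)$\\
\hline
$(p,1,q)$ & $C$ & $C$\\
$(p,p,q)$ & $A$ & $B,\ D$\\
$(p,\phi_3(q))$ & none & none\\
$p\,q'$ & $A,\ E$ & $A,\ E$\\
\hline
\end{tabular}
\end{center}
Both entries of the first row give $N_4$, and the second row gives $N_5$, $N_6$, $N_{13}$. In the last row,
$$f_1(-1,i)\sim(1,1,-1)\sim A(-1),\qquad f_1(\zeta^2,\zeta)\sim(\zeta^4,1,\zeta^2)\sim E(\zeta^2)\sim E(\zeta).$$
This excludes $A(p)$, $E(p)$, and $E(q)$, and leaves $N_{12}$.

Conversely, take an inhomogeneous entry of Table \ref{table:list} and suppose $f_1(z,w)\sim f_2(z,w)$. By counting entries equal to $1$ we show that one side, and hence each, is $I$.
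\begin{itemize}
\item $N_2,N_3,N_4,N_7,O_1$. The right side contains a $1$, so $(z,z,z)=I$.
\item $N_1,N_8,N_{10},N_{12},O_2$. One side is of type $A$, so the other contains two $1$s. This forces it to be $I$, except for $N_{12}$ with $z=-1$, $w=\pm i$. But $(1,1,-1)\not\sim(\pm i,1,1)$.
\item $N_5$. The left side contains two $1$s, so $z=1$ and the right side is $I$.
\item $N_6,N_{13}$. The right side is $(x,x,1)$ with $x$ a power of $w$. Either $w=1$, or $z=1$ and the right side contains two $1$s. In both cases $x=1$.
\item $N_9$. The right side contains a $1$, so $w^3=1$. All entries are then cube roots of unity, so $z^3=1$. Now each side contains two $1$s, and $w=1$.\qedhere
\end{itemize}
\end{proof}

\section{Examples with quasi-positive curvature}

For $N_1,\dots,N_9$, Table \ref{table:list} shows that $f(U)\subseteq K\times K$, so these manifolds carry the non-negatively curved metric of Section \ref{geo}. Put
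$$W=\begin{bmatrix}0&1&0\\-1&0&0\\0&0&0\end{bmatrix}\in\fp.$$

\begin{theorem}\label{curv}
On each of $N_1,\dots,N_9$, all planes at the point $[\exp(tW)]$ have positive curvature when $t>0$ is sufficiently small.
\end{theorem}

\subsection{A criterion at the identity}

Let $\fv=\{u_1-u_2:(u_1,u_2)\in\fu\}\subseteq\fk$ be the tangent space to the orbit through $I$, and let $\fm$ be its orthogonal complement in $\fk$.

\begin{proposition}\label{criterion}
Suppose that $f(U)\subseteq K\times K$ acts freely, and that
\begin{itemize}
\item[(a)] any two commuting vectors in $\fm$ are linearly dependent;
\item[(b)] no non-zero vector in $\fm$ commutes with $W$.
\end{itemize}
Then all planes at $[\exp(tW)]$ have positive curvature for sufficiently small $t>0$.
\end{proposition}

\begin{proof}
Otherwise there are positive $t_n\to0$ with a plane of zero curvature at each $[g_n]$, where $g_n=\exp(t_nW)$. Let $\sigma_n$ be given by Lemma \ref{flat}. By condition 3, it has an orthonormal basis $X_n,Y_n$ with $X_n\in\fk$. Along a subsequence these converge to an orthonormal pair $X,Y$ with $X\in\fk$. By conditions 1 and 2, $X$ and $Y$ are orthogonal to $\fv$ and commute. So $X\in\fm$, and (b) gives $[X,W]\ne0$. By (a), $Y\notin\fm$, that is, $Y_\fp\neq0$.

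Since $(X_n)_\fp=0$, we have
$$\frac1{t_n}\big(\Ad_{g_n^{-1}}X_n\big)_\fp=\left(\frac{\Ad_{g_n^{-1}}-\operatorname{id}}{t_n}\,X_n\right)_{\!\fp}\longrightarrow[X,W],
\qquad \big(\Ad_{g_n^{-1}}Y_n\big)_\fp\longrightarrow Y_\fp.$$
For each $n$ these two vectors are dependent by condition 3, so the non-zero vectors $[X,W]$ and $Y_\fp$ are parallel. They are also orthogonal:
$$\langle[X,W],Y_\fp\rangle=\langle[X,W],Y\rangle=-\langle W,[X,Y]\rangle=0.$$
This is a contradiction.
\end{proof}

\subsection{\texorpdfstring{The examples $N_1,\ldots,N_9$}{The examples N1 to N9}}

\begin{proof}[Proof of Theorem \ref{curv}]
Subtracting the derivatives of $f_1$ and $f_2$ in Table \ref{table:list} shows that in all nine cases
$$\fv=\{(r,\epsilon r,\epsilon r):r\in\ImH\}+(0\oplus\fh),$$
with $\epsilon$ and $\fh\subseteq\mathfrak{sp}(2)$ as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $\fh=\fh_1$ & $\fh=\fh_3$\\
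\hline
$\epsilon=0$ & $N_4,N_5$ & $N_8,N_9$\\
$\epsilon=1$ & $N_1,N_2,N_3,N_6$ & $N_7$\\
\hline
\end{tabular}
\end{center}
Thus $X=(x,X')\in\mathfrak{sp}(1)\oplus\mathfrak{sp}(2)$ lies in $\fm$ exactly when
$$x=-\epsilon\operatorname{Tr}X'\quad\text{and}\quad X'\perp\fh.$$
The homomorphism $X\mapsto X'$ therefore maps $\fm$ injectively into $\fh^\perp$, and (a) follows from Theorem \ref{berger}.

Suppose $X\in\fm$ commutes with $W$. An element of $\fk$ commuting with $W$ is a diagonal matrix $(x,x,y)$. Since $x=-\epsilon(x+y)$, we have $X'=(0,s)$ if $\epsilon=0$, and $X'=(s,-2s)$ if $\epsilon=1$, for some $s=s_1i+s_2j+s_3k$. If $\fh=\fh_1$, then $X'\perp\fh$ gives $s=0$ at once. If $\fh=\fh_3$, the inner products of $X'$ with the three matrices in \eqref{phi3} are $-s_1,-2s_2,2s_3$ for $\epsilon=0$, and $5s_1,4s_2,-4s_3$ for $\epsilon=1$. Again $s=0$. So $X=0$, which proves (b), and Proposition \ref{criterion} applies.
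\end{proof}

\section{The topology of the quotients}

\begin{theorem}\label{distinct}
No two of the $18$ manifolds in Table \ref{table:list} are diffeomorphic.
\end{theorem}

We prove this by computing $p_1$ for all of them, and then $H^8$ for six.

\subsection{Pontryagin classes}

The polynomials $e_1(f_j)$ are read off the last two columns of Table \ref{table:list}: an entry $z^mw^n$ contributes $(m\xi+n\eta)^2$. They are recorded in Table \ref{table:p1}. In each case $\delta_1$ is primitive, where for $M_4,O_1,O_2$ we use the basis $a,4b$. By Theorem \ref{ES} and Corollary \ref{evaluate}, $H^4\cong\Z$ and $p_1$ is the value of $8e_1(f_1)-4(a+b)$ at $(a_0,b_0)$.

\begin{table}[H]
\caption{The first Pontryagin classes}\label{table:p1}
\begin{center}
\small
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
 & $e_1(f_1),\ e_1(f_2)$ & $(a_0,b_0)$ & $p_1$ & & $e_1(f_1),\ e_1(f_2)$ & $(a_0,b_0)$ & $p_1$\\
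\hline
$M_1$ & $2a+b,\ 0$ & $(1,-2)$ & $4$ & $N_6$ & $2a+b,\ 2b$ & $(1,2)$ & $20$\\
$M_2$ & $a+b,\ 0$ & $(1,-1)$ & $0$ & $N_7$ & $3a,\ 10b$ & $(10,3)$ & $188$\\
$M_3$ & $a+10b,\ 0$ & $(-10,1)$ & $36$ & $N_8$ & $a,\ 11b$ & $(11,1)$ & $40$\\
$M_4$ & $3a+8b,\ 0$ & $(-2,3/4)$ & $5$ & $N_9$ & $10a,\ 11b$ & $(11,10)$ & $796$\\
$N_1$ & $2a,\ b$ & $(1,2)$ & $4$ & $N_{10}$ & $35a,\ b$ & $(1,35)$ & $136$\\
$N_2$ & $3a,\ b$ & $(1,3)$ & $8$ & $N_{12}$ & $3a+8b,\ b$ & $(-7,3)$ & $40$\\
$N_3$ & $3a,\ 2b$ & $(2,3)$ & $28$ & $N_{13}$ & $2a+b,\ 8b$ & $(7,2)$ & $92$\\
$N_4$ & $3a,\ a+b$ & $(1,2)$ & $12$ & $O_1$ & $3a,\ 8b$ & $(2,3/4)$ & $37$\\
$N_5$ & $2a+b,\ a$ & $(1,-1)$ & $8$ & $O_2$ & $a,\ 8b$ & $(2,1/4)$ & $7$\\
\hline
\end{tabular}
\end{center}
\end{table}

The integer $|p_1|$ is a diffeomorphism invariant. It separates all pairs except $(M_1,N_1)$, $(N_2,N_5)$, and $(N_8,N_{12})$.

\subsection{Cohomology groups}

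For these six manifolds $f$ is injective, so $H^8$ has order $|\delta_2(a_0,b_0)|$ by Corollary \ref{evaluate}.
\begin{center}
\begin{tabular}{|c|cc|cc|cc|}
\hline
 & $M_1$ & $N_1$ & $N_2$ & $N_5$ & $N_8$ & $N_{12}$\\
\hline
$\delta_2$ & $a^2+2ab$ & $a^2$ & $3a^2$ & $a^2+2ab$ & $-19b^2$ & $3a^2+16b^2$\\
$|H^8|$ & $3$ & $1$ & $3$ & $1$ & $19$ & $291$\\
\hline
\end{tabular}
\end{center}
The orders differ within each pair, which proves Theorem \ref{distinct}. Together with Theorems \ref{class} and \ref{curv}, this proves Theorem \ref{main}.\qed

\end{document}
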